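\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\tU}{\widetilde U}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title[Cloaking of porous coatings]{Cloaking of porous coatings in doubly
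complementary media and three-sphere inequalities with data on the pores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cloaking via anomalous localized resonance for the time-harmonic Maxwell
equations. H.-M.~Nguyen showed that the plasmonic shell of a doubly complementary
medium hides any object lying in a thin tube around a smooth curve of its boundary,
with an error $O(\delta^\alpha)$, where $\delta$ is the loss and $\alpha<1$ is
prescribed. We prove that the curve can be replaced by any sufficiently porous set.
When the permittivity and the permeability are proportional, it suffices that the set
have holes of relative sizes $p_k$ at a sequence of scales, with $\sum p_k=\infty$,
and this condition on $(p_k)$ is optimal. In particular, the hidden object may cover
all but an arbitrarily small fraction of the surface of the shell. The medium need only
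be Lipschitz, and the object may be measurable and absorbing. The proof rests on
three-sphere inequalities with exponent close to $1$ and Cauchy data given only in the
holes. We obtain them from a comparison principle for logarithmic limits of solutions,
in which Carleman weights serve as barriers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A shell of negative-index material with a small loss $\delta$ can carry fields which
blow up in one region and converge in another as $\delta\to0$. Milton and Nicorovici
\cite{MN06} discovered that this anomalous localized resonance hides polarizable
dipoles placed near the shell. For bodies of finite size, cloaking was established by
Nguyen, first for acoustic waves \cite{Ng17} and then for electromagnetic waves
\cite{Ng19}. The strongest result known to us is \cite[Theorem 5.1]{Ng19}: a doubly
complementary medium of class $C^2$ hides every object contained in a sufficiently thin
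tube around a smooth curve drawn on the shell. Such an object leaves almost all of the
surface of the shell exposed.

We show that the object may instead cover almost all of that surface, provided it is
perforated at many scales. Here is a special case of our main result,
Theorem~\ref{thm-cloak}. We write $B_R(x)$ for an open ball and $B_R=B_R(0)$. Let
$0<R_1<R_2$ and $R_3=R_2^2/R_1$, and consider the spherical lens
\begin{equation}\label{lens}
\eps_\delta=\mu_\delta=\begin{cases}
(R_2/R_1)^2I&\text{in }B_{R_1},\\
\big(-R_2^2/|x|^2+i\delta\big)I&\text{in }B_{R_2}\setminus B_{R_1},\\
I&\text{in }\R^3\setminus B_{R_2}.
\end{cases}
\end{equation}
\emph{For every $\eta>0$ there are compact sets $\Gamma_j\subset\partial B_{R_j}$,
$j=1,2$, with
\[
\operatorname{area}(\Gamma_j)\ge(1-\eta)\operatorname{area}(\partial B_{R_j}),
\]
and for every $\alpha\in(0,1)$ there is $\gamma>0$, such that the following holds. Fill
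the $\gamma$-neighborhood of $\Gamma_1\cup\Gamma_2$, minus the shell, with any passive
material of positive permittivity and permeability. Then, for every frequency
$\omega>0$ and every source $J$ supported in $B_R\setminus B_{R_3}$,
\[
\|(E_\delta,H_\delta)-(\widetilde E,\widetilde H)\|_{L^2(B_R\setminus B_{R_3})}
\le C\delta^\alpha\|J\|_{L^2}\qquad(0<\delta<1),
\]
where $(E_\delta,H_\delta)$ and $(\widetilde E,\widetilde H)$ are the fields generated
by $J$ in the presence of the coated lens and in empty space.}

\medskip
Theorem~\ref{thm-cloak} goes beyond \cite[Theorem 5.1]{Ng19} in the following ways.
\begin{enumerate}
\item Smooth curves are replaced by porous sets (Definition~\ref{def-por}). For every
medium these include sets of dimension arbitrarily close to $2$. If the permittivity and
the permeability are proportional, for instance isotropic or equal, they include sets of
almost full area.
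\item In the proportional case the condition on the sizes of the holes is optimal
(Proposition~\ref{pro-sharp}).
\item For curves, and more generally for uniformly porous sets, an object of thickness
$\gamma$ is hidden at the rate $\delta^{1-C\gamma^\sigma}$ for some $\sigma>0$.
\item The medium is Lipschitz rather than $C^2$. The object is measurable and possibly
absorbing, rather than piecewise $C^1$ and lossless.
\end{enumerate}
One assertion of \cite[Theorem 5.1]{Ng19} is not retained. There, the constant in front
of $\delta^\alpha$ is stated to be independent of the object.
Proposition~\ref{pro-const} shows that this fails even for \eqref{lens}. The admissible
thickness and the rate are independent of the object.

The passage from a three-sphere inequality to cloaking follows \cite{Ng17,Ng19}, and
uses Nguyen's techniques of reflection \cite{Ng15a} and of removing the localized
singularity \cite{Ng15b}. The three-sphere inequality is proved differently. The
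argument of \cite{Ng19} changes the angular variable around the curve, and has no
counterpart for a fractal. We take instead a logarithmic limit $u$ of a sequence of
counterexamples, in the manner of the theory of viscosity solutions \cite{EI85,BP87},
and show that $u$ can be compared with Carleman weights. Each scale of holes then lowers
the maximum of $u$ by a definite factor. This iteration is modeled on the proofs that
porous sets are null for nonlinear harmonic measures \cite{Martio} and for doubling
measures \cite{Wu}. The decisive point is that a hole of relative radius $p$ gives the
factor $1-cp$, although its relative area is only of order $p^2$. To see this, we
convexify the limiting Carleman weight $x_d/|x|^2$ of \cite{DKSU}. For harmonic
functions, the Kelvin transform was used in three-sphere inequalities in \cite{AM}.

\medskip\noindent\textbf{Outline of the paper.}
The three-sphere inequalities are stated in Section~\ref{sect-state}. They are proved in
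Section~\ref{sect-ell} for elliptic systems and in Section~\ref{sect-Max} for the Maxwell
equations. Section~\ref{sect-cloak} contains the cloaking theorem, and
Section~\ref{sect-sharp} the two counterexamples. A Carleman estimate of classical type
is proved in the appendix.

\section{Three-sphere inequalities with data on the pores}\label{sect-state}

Inequalities descending from Hadamard's three-circle theorem bound a solution of an
elliptic equation by $(\text{data})^\alpha(\text{global norm})^{1-\alpha}$. With Cauchy
data on any open part of the boundary, they hold in the interior for some $\alpha>0$;
see the survey \cite{AR09}. The cloaking argument needs $\alpha>1/2$ on a closed surface.
Exponents close to $1$ are available near the boundary when the data are complete
\cite{NN15}, or are missing only near a smooth submanifold of codimension one in the
boundary \cite[Theorems 2.1 and 2.2]{Ng19}. We allow much larger sets of missing data.

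Let $d\ge2$, let $\Sigma$ be the boundary of a bounded smooth open subset of $\R^d$, and
let $\Gamma\subset\Sigma$ be compact and nonempty. The following notion is a variant of
those in \cite{Martio,Wu}.

\begin{definition}\label{def-por}
Let $r>0$ and $p\in(0,1/2]$. The set $\Gamma$ is \emph{$p$-porous at scale $r$} if for
every $x\in\Gamma$ there is $y\in\Sigma$ with $|y-x|\le r$ and
$\dist(y,\Gamma)\ge pr$. Given a sequence $(p_k)_{k\ge0}$ in $(0,1/2]$, the set $\Gamma$
is \emph{$(p_k)$-porous} if there are $r_k>0$ such that, for all $k$,
\begin{equation}\label{por}
\Gamma\text{ is $p_k$-porous at scale }r_k\quad\text{and}\quad r_{k+1}\le p_kr_k.
\end{equation}
It is \emph{of class $\cP_a$}, where $a\ge1$, if it is $(p_k)$-porous for a sequence with
$\sum p_k^a=\infty$. It is \emph{uniformly porous} if, for some $p$, it is $p$-porous at
all small scales.
\end{definition}

Uniformly porous sets belong to every $\cP_a$. For $d=3$ they include finite unions of
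smooth curves, and bi-Lipschitz copies of self-similar Sierpi\'nski carpets, whose
dimension can be arbitrarily close to $2$. The class $\cP_1$ contains much larger sets.

\begin{example}\label{ex-fat}
Let $d\ge3$, $p_k=1/(k+k_0)$ with $k_0$ large, $r_0$ small, and $r_{k+1}=p_kr_k$. Let
$Z_k$ be a maximal $r_k$-separated subset of $\Sigma$, and put
\[
\Gamma=\Sigma\setminus\bigcup_{k\ge0}\ \bigcup_{y\in Z_k}B_{p_kr_k}(y).
\]
Every point of $\Sigma$ is within distance $r_k$ of $Z_k$, so $\Gamma\in\cP_1$. Since
$Z_k$ has at most $Cr_k^{1-d}$ points, the surface measure of $\Sigma\setminus\Gamma$ is
at most $C\sum p_k^{d-1}\le C'/k_0$.
\end{example}

Let $\nu$ be a smooth unit normal on $\Sigma$, of either orientation. Near $\Sigma$ write
$x=\pi(x)+s(x)\nu(\pi(x))$, where $\pi(x)\in\Sigma$ is the nearest point. Fix
$b\in(0,1)$ so small that $s$ and $\pi$ are smooth, and $\pi$ is $2$-Lipschitz, on
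$\{|s|\le2b\}$. Set
\begin{gather*}
N=\{|s|<b\},\qquad N^\pm=\{0<\pm s<b\},\qquad
\varrho(x)=\max\{|s(x)|,\dist(\pi(x),\Gamma)\},\\
Q_\gamma=\{x\in N:\varrho(x)\le\gamma\},\qquad D_\gamma=N^+\setminus Q_\gamma,\qquad
\Sigma_\gamma=\Sigma\setminus Q_\gamma.
\end{gather*}
The function $\varrho$ is $2$-Lipschitz, and
$\frac12\dist(\cdot,\Gamma)\le\varrho\le2\dist(\cdot,\Gamma)$. For $\Lambda\ge1$ and $D$
open, $\cA(\Lambda,D)$ denotes the set of real, symmetric, locally Lipschitz matrix
functions on $D$ with $\Lambda^{-1}I\le M\le\Lambda I$ and $|\nabla M|\le\Lambda$.
Matrix functions are called \emph{proportional} on a set if, at each of its points, they
are scalar multiples of one another.

\begin{theorem}\label{thm-ell}
There are $a\ge1$ and $c_*,C_*,t_*>0$, depending only on $d,\Lambda,\Sigma,b$, with the
following property. Assume \eqref{por} for $0\le k<n$, and let
\begin{equation}\label{param}
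r_0<t\le t_*,\qquad 0<\alpha<1-\exp\Big(-c_*\sum_{k<n}p_k^a\Big)-C_*t.
\end{equation}
Let $0<\gamma\le r_n/8$, $m\ge1$, and $\Lambda_1\ge1$. Then there is $C$ such that, for
all $M^1,\dots,M^m\in\cA(\Lambda,D_\gamma)$, $g\in L^2(D_\gamma)$, and
$V\in[H^1(D_\gamma)]^m$ with
\[
|\dive(M^\ell\nabla V_\ell)|\le\Lambda_1(|\nabla V|+|V|+|g|)\quad\text{in }D_\gamma,
\quad1\le\ell\le m,
\]
one has
\[
\|V\|_{H^1(\{r_0<s<t\})}\le
C\big(\|V\|_{\mathbf H(\Sigma_\gamma)}+\|g\|_{L^2}\big)^\alpha
\big(\|V\|_{H^1(D_\gamma)}+\|g\|_{L^2}\big)^{1-\alpha}.
\]
If the $M^\ell$ are proportional on $\Sigma_\gamma$, in particular if $m=1$, one can take
$a=1$.
\end{theorem}

Here $\|V\|_{\mathbf H(\Sigma_\gamma)}=\sum_\ell\big(\|V_\ell\|_{H^{1/2}(\Sigma_\gamma)}
+\|M^\ell\nabla V_\ell\cdot\nu\|_{H^{-1/2}(\Sigma_\gamma)}\big)$. For the Maxwell
equations at a frequency $\omega>0$ we write $U=(E,H)$,
$\nu\times U=(\nu\times E,\nu\times H)$, and
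\[
L_{\eps,\mu}U=(\nabla\times E-i\omega\mu H,\ \nabla\times H+i\omega\eps E).
\]
The norm of a tangential field in $H^{-1/2}(\dive,\cdot)$ is the sum of the $H^{-1/2}$
norms of the field and of its surface divergence.

\begin{theorem}\label{thm-Max}
Let $d=3$. There are $a\ge1$ and $c_*,C_*,t_*>0$, depending only on $\Lambda,\Sigma,b$,
with the following property. Assume \eqref{por} for $0\le k<n$ and \eqref{param}, and let
$0<\gamma\le r_n/8$ and $\omega>0$. Then there is $C$ such that, for all
$\eps,\mu\in\cA(\Lambda,D_\gamma)$ and $U\in[H(\curl,D_\gamma)]^2$, with
$f=L_{\eps,\mu}U$,
\[
\|U\|_{L^2(\{r_0<s<t\})}\le
C\big(\|\nu\times U\|_{H^{-1/2}(\dive,\Sigma_\gamma)}+\|f\|_{L^2}\big)^\alpha
\big(\|U\|_{L^2(D_\gamma)}+\|f\|_{L^2}\big)^{1-\alpha}.
\]
If $\eps$ and $\mu$ are proportional on $\Sigma_\gamma$, one can take $a=1$.
\end{theorem}

\begin{remark}\label{rem-param}
If $\Gamma\in\cP_a$, every $\alpha\in(0,1)$ is reached once $\gamma$ is small. Indeed,
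choose $t\le t_*$ with $C_*t<1-\alpha$, discard finitely many scales so that $r_0<t$ is
as small as desired, and take $n$ large. If $\Gamma$ is $p$-porous at all small scales
and $\gamma$ is small, take $t=\sqrt\gamma$, $r_k=p^kt/2$, and the largest $n$ with
$r_n\ge8\gamma$. Then $n\ge c\ln(1/\gamma)$, so $\alpha=1-C\gamma^\sigma$ is allowed, with
$C,\sigma>0$ depending only on $d,\Lambda,\Sigma,b,p$.
\end{remark}

For harmonic functions in the plane the best exponent is governed by harmonic measure,
and a set of positive length cannot be ignored. Example~\ref{ex-fat} shows that the
situation is different for $d\ge3$. A related contrast appears in the work of Bourgain
and Wolff \cite{BW90} on harmonic functions whose Cauchy data vanish on a set of positive
measure.

\section{The inequality for second-order elliptic systems}\label{sect-ell}

Both theorems follow from an interior estimate in the two-sided collar. It allows
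lower-order terms in divergence form, which is needed for the Maxwell equations with
Lipschitz coefficients.

\begin{proposition}\label{pro-main}
There are $a\ge1$ and $c_*,C_*,t_*>0$, depending only on $d,\Lambda,\Sigma,b$, with the
following property. Assume \eqref{por} for $0\le k<n$ and \eqref{param}. Let
$0<\gamma\le r_n/4$ and $\cO=N\setminus Q_\gamma$. Let
$M^1,\dots,M^m\in\cA(\Lambda,\cO)$, $g\in L^2(\cO)$, and
$V\in[H^1_{\rm loc}(\cO)\cap L^2(\cO)]^m$ satisfy, in $\cO$,
\begin{equation}\label{sys}
\dive(M^\ell\nabla V_\ell)=F_\ell+\dive G_\ell,\qquad
|F_\ell|\le\Lambda_1(|\nabla V|+|V|+|g|),\qquad|G_\ell|\le\Lambda_1(|V|+|g|).
\end{equation}
Then, with $C$ independent of $M^\ell$, $g$, and $V$,
\begin{equation}\label{main}
\|V\|_{H^1(\{r_0<s<t\})}\le C\big(\|V\|_{L^2(\cO\cap N^-)}+\|g\|_{L^2}\big)^\alpha
\big(\|V\|_{L^2(\cO)}+\|g\|_{L^2}\big)^{1-\alpha}.
\end{equation}
If the $M^\ell$ are proportional on $\Sigma_\gamma$, one can take $a=1$.
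\end{proposition}

\subsection{Preliminaries}

Let $\phi$ be smooth and real. Where $\nabla\phi\ne0$, put
$\mathbf n=\nabla\phi/|\nabla\phi|$ and
\[
\cH_I[\phi]=\min\big\{\nabla^2\phi(\mathbf n,\mathbf n)+\nabla^2\phi(e,e):\
|e|=1,\ e\perp\mathbf n\big\}.
\]
For a positive definite symmetric matrix $A$, put
$\cH_A[\phi](x)=\cH_I[\phi(x+A^{1/2}\,\cdot\,)](0)$. This quantity is positively
homogeneous of degree one in $\phi$ and in $A$. It satisfies
$\cH_A[\phi\circ T]=\cH_{TAT\tr}[\phi]\circ T$ for invertible linear maps $T$. Since the
minimum above is Lipschitz in $\nabla^2\phi$, and Lipschitz in $\mathbf n$ with constant
$C|\nabla^2\phi|$,
\begin{equation}\label{H-lip}
\big|\cH_A[\phi]-\cH_{A'}[\phi]\big|\le C(d,\Lambda)\,|A-A'|\,|\nabla^2\phi|
\qquad\text{if }\Lambda^{-2}I\le A,A'\le\Lambda^2I.
\end{equation}
If $f$ is convex, $f'\neq0$, $|\nabla\zeta|=1$, and $\Lambda^{-1}I\le A\le\Lambda I$, the
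chain rule gives
\begin{equation}\label{H-convex}
\cH_A[f(\zeta)]\ge\Lambda^{-1}f''(\zeta)-2\Lambda|f'(\zeta)|\,|\nabla^2\zeta|.
\end{equation}

Positivity of $\cH_A$ is H\"ormander's condition \cite[Chapter VIII]{Hor}. Carleman
estimates with a right-hand side in divergence form go back to \cite{IP03}; see also
\cite{NW12}. The version we need is proved in Appendix~\ref{app}. We write
$\|f\|_\tau=\|e^{\tau\phi}f\|_{L^2}$.

\begin{lemma}\label{lem-Carl}
There is $C_0=C_0(d,\Lambda)$ with the following property. Let
$\Lambda^{-1}I\le A_0\le\Lambda I$, and let $\phi$ be smooth near $x_0$, with
\begin{equation}\label{adm}
\nabla\phi(x_0)\ne0,\qquad\cH_{A_0}[\phi](x_0)>C_0|\nabla\phi(x_0)|.
\end{equation}
For every small $\rho>0$ there are $C,\tau_0$ such that
\[
\tau^{3/2}\|f\|_\tau+\tau^{1/2}\|\nabla f\|_\tau\le C\big(\|F\|_\tau+\tau\|G\|_\tau\big)
\qquad(\tau\ge\tau_0)
\]
whenever $A\in\cA(\Lambda,B_{3\rho}(x_0))$, $|A(x_0)-A_0|\le\rho$, the functions
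$f\in H^1$ and $F,G\in L^2$ are supported in $B_{2\rho}(x_0)$, and
$\dive(A\nabla f)=F+\dive G$.
\end{lemma}

The next lemma provides the weight responsible for the value $a=1$. For $r>0$ and
$X_d,Y_d>0$, define
\[
q(Y)=|Y|+20Y_d,\qquad\Phi(Y)=Y_d-\sqrt{q(Y)/r},\qquad\phi_r(X)=\Phi(X/|X|^2),
\]
\[
P_r=\{X_d>0,\ \phi_r>0\}=\big\{X_d>0,\ rX_d^2>|X|^2(|X|+20X_d)\big\}.
\]
Note that $P_r\cup\{0\}$ is star-shaped about $0$.

\begin{lemma}\label{lem-drop}
There are $c,C>0$, depending only on $d$, such that in $P_r$
\begin{gather*}
|X|<r,\qquad|X|^2\le rX_d,\qquad\phi_r\le|X|^{-1},\\
0<|\nabla\phi_r|\le|X|^{-2},\qquad|\nabla^2\phi_r|\le C|X|^{-3},\qquad
\cH_I[\phi_r]\ge cr^{-1}|X|^{-2}.
\end{gather*}
Moreover, $\phi_r\ge1/r$ on $\bar B_{cr}(re_d/84)$.
\end{lemma}

\begin{proof}
The first line follows from the definitions. The last assertion follows from
$\phi_r(X)=r^{-1}\phi_1(X/r)$ and $\phi_1(e_d/84)=42$.

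Let $\Phi(Y)>0$, $\hat Y=Y/|Y|$, and $\beta=1/(2\sqrt{rq})$. Then
$Y_d>2\beta q\ge42\beta Y_d$, so $\beta<1/42$. Hence
$\nabla\Phi=e_d-\beta\nabla q=(1-20\beta)e_d-\beta\hat Y$ satisfies
\[
\tfrac12\le|\nabla\Phi|\le1,\qquad\nabla q\cdot\nabla\Phi\ge20-21^2/42=19/2.
\]
Moreover,
\[
\nabla^2\Phi=\frac{\beta}{2q}\Big(\nabla q\otimes\nabla q
-\frac{2q}{|Y|}(I-\hat Y\otimes\hat Y)\Big).
\]
Since $|Y|\le q\le21|Y|$ and $|Y|>1/r$, it follows that
\[
|\nabla^2\Phi|\le C|Y|^{-1},\qquad
\cH_I[\Phi]\ge\frac{\beta}{2q}\big((19/2)^2-84\big)\ge cr^{-1/2}|Y|^{-3/2}
\ge cr^{-1}|Y|^{-2}.
\]

Let $\iota(X)=X/|X|^2$. Its differential $\iota'$ is $|X|^{-2}$ times a reflection, which
gives the bounds on $\nabla\phi_r$ and $\nabla^2\phi_r$. Differentiating again gives
$\iota''(v,v)=|X|^{-2}\iota'\big(2|v|^2X-4(X\cdot v)v\big)$, so
\[
\nabla^2\phi_r(v,v)=\nabla^2\Phi(\iota'v,\iota'v)
+|X|^{-2}\,\nabla\phi_r\cdot\big(2|v|^2X-4(X\cdot v)v\big).
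\]
The last term takes opposite values at $v=\mathbf n$ and at any unit $v\perp\mathbf n$.
Therefore $\cH_I[\phi_r](X)=|X|^{-4}\cH_I[\Phi](\iota(X))\ge cr^{-1}|X|^{-2}$.
\end{proof}

\subsection{The main step: proof of Proposition~\ref{pro-main}}

In Steps 3--5, the constants $c$ and $C$ depend only on $d,\Lambda,\Sigma,b$, and $t_*$ is
taken small in terms of these.

\medskip\noindent$\bullet$ \emph{Step 1: the logarithmic limit.}
Let $S=\{r_0\le s\le t\}$, a compact subset of $\cO$. If \eqref{main} fails, there are
$M^\ell_j,g_j,V_j$ as in the statement with
\[
\|V_j\|_{L^2(\cO)}+\|g_j\|_{L^2}=1,\qquad\|V_j\|_{H^1(S)}>j\eta_j^\alpha,\qquad
\eta_j:=\|V_j\|_{L^2(\cO\cap N^-)}+\|g_j\|_{L^2}.
\]
Along a subsequence, $M_j^\ell\to M^\ell\in\cA(\Lambda,\cO)$ locally uniformly.
Proportionality on $\Sigma_\gamma$ passes to the limit. By Caccioppoli's inequality, the
$H^1$ norm of $V_j$ is $O(1)$ on compact subsets of $\cO$, and $O(\eta_j)$ on compact
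subsets of $\cO\cap N^-$. Define $\tau_j$ by $e^{-\alpha\tau_j}=\|V_j\|_{H^1(S)}/j$. Then
$\tau_j\to\infty$ and $\eta_j\le e^{-\tau_j}$. For $x\in\cO$ set
\[
\psi(x)=\lim_{\rho\to0}\limsup_{j\to\infty}\frac1{\tau_j}\ln\|V_j\|_{H^1(B_\rho(x))},
\qquad u=\max\{1+\psi,0\}.
\]
These functions are upper semicontinuous. If $K\subset\cO$ is compact and $\phi$ is
continuous, a finite covering by small balls gives
\begin{equation}\label{Laplace}
\sup_{\operatorname{int}K}(\psi+\phi)\le\limsup_{j\to\infty}\frac1{\tau_j}
\ln\|e^{\tau_j\phi}(V_j,\nabla V_j)\|_{L^2(K)}\le\max_K(\psi+\phi).
\end{equation}
Consequently,
\begin{equation}\label{u}
0\le u\le1\text{ in }\cO,\qquad u=0\text{ in }\cO\cap N^-,\qquad\max_Su\ge1-\alpha.
\end{equation}

\medskip\noindent$\bullet$ \emph{Step 2: a comparison principle.}
Call $\phi$ \emph{admissible} at $x_0\in\cO$ if it is smooth near $x_0$ and \eqref{adm}
holds with $A_0=M^\ell(x_0)$ for every $\ell$. We claim that if $\phi$ is admissible at
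$x_0$ and $u+\phi$ has a local maximum there, then $u(x_0)=0$.

Suppose instead that $\psi(x_0)>-1$. Replace $\phi$ by $\phi-\phi(x_0)-|x-x_0|^4$, which
is still admissible at $x_0$. With all balls centered at $x_0$ and $\rho$ small,
\begin{equation}\label{strict}
\psi+\phi\le\psi(x_0)-|x-x_0|^4\quad\text{and}\quad\phi-1<\psi(x_0)
\qquad\text{on }\bar B_{2\rho}.
\end{equation}
Take $\chi\in C_c^\infty(B_{2\rho})$ equal to $1$ on $B_\rho$. Omitting indices,
\[
\dive(M\nabla(\chi V))=\chi F+(M\nabla V-G)\cdot\nabla\chi+\dive(\chi G+VM\nabla\chi).
\]
Apply Lemma~\ref{lem-Carl} to each component of $\chi V_j$, with $\tau=\tau_j$ and $j$
large. The right-hand side is at most
$C(\tau\|V_j\|_\tau+\|\nabla V_j\|_\tau+\tau\|g_j\|_\tau)$, the norms being taken over
$B_{2\rho}$. The part of the first two terms coming from $B_\rho$ is absorbed on the
left. Thus
\[
\|e^{\tau_j\phi}(V_j,\nabla V_j)\|_{L^2(B_\rho)}\le
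C\tau_j\|e^{\tau_j\phi}(V_j,\nabla V_j)\|_{L^2(B_{2\rho}\setminus B_\rho)}
+C\tau_j\|e^{\tau_j\phi}g_j\|_{L^2(B_{2\rho})}.
\]
By \eqref{Laplace}, \eqref{strict}, and $\|g_j\|_{L^2}\le e^{-\tau_j}$, this yields
\[
\psi(x_0)\le\max\Big\{\psi(x_0)-\rho^4,\ \max_{\bar B_{2\rho}}\phi-1\Big\}<\psi(x_0),
\]
and the claim follows.

Now let $K\subset\cO$ be compact, and let $\phi$ be continuous on $K$ and admissible in
its interior. Considering a maximum point of $u+\phi$, we obtain, for $\lambda\in\R$,
\begin{equation}\label{CP}
\phi\le\lambda\text{ in }K\ \text{ and }\ u+\phi\le\lambda\text{ on }\partial K
\quad\Longrightarrow\quad u+\phi\le\lambda\text{ in }K.
\end{equation}

\medskip\noindent$\bullet$ \emph{Step 3: two barriers.}
By \eqref{H-convex} there is $\kappa=\kappa(d,\Lambda,\Sigma,b)$ such that $e^{-\kappa s}$
is admissible in $\cO$, and $|x-z|^{-\kappa}$ is admissible where $0<|x-z|\le1$.
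Admissibility is preserved by adding constants and by multiplying by positive constants.
Set
\[
\lambda_k=\max_{\{\varrho=r_k/2\}}u\qquad(0\le k\le n).
\]
Let $\Psi(s)=(1-e^{-\kappa s})/(1-e^{-\kappa b/2})$. For small $\eta>0$, apply \eqref{CP}
with $K=\{\varrho\ge r_k/2,\ -\eta\le s\le b/2\}$, $\phi=-\Psi(s)$, and
$\lambda=\lambda_k+|\Psi(-\eta)|$. The hypotheses hold by \eqref{u}. Letting $\eta\to0$,
we find $C_1=C_1(d,\Lambda,\Sigma,b)$ such that
\begin{equation}\label{outer}
u\le\lambda_k+C_1\max\{s,0\}\qquad\text{on }\{\varrho\ge r_k/2,\ |s|\le b/2\}.
\end{equation}

Next, for a given $\lambda$, write $\cI(z,\rho)=\min_{\bar B_\rho(z)}(\lambda-u)$. Suppose
that $u\le\lambda$ on $\bar B_{3\rho}(z)\subset\cO$. If $\cI(z,\rho)>0$, apply \eqref{CP}
on $\bar B_{3\rho}(z)\setminus B_\rho(z)$ with
\[
\phi(x)=\cI(z,\rho)\,\frac{|x-z|^{-\kappa}-(3\rho)^{-\kappa}}
{\rho^{-\kappa}-(3\rho)^{-\kappa}}.
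\]
In all cases we get
\begin{equation}\label{double}
\cI(z,2\rho)\ge\theta\,\cI(z,\rho),\qquad
\theta=\frac{2^{-\kappa}-3^{-\kappa}}{1-3^{-\kappa}}.
\end{equation}
Hence, if $z$ and $z'$ are joined by a path of length at most $l\rho$, whose closed
$3\rho$-neighborhood lies in $\cO\cap\{u\le\lambda\}$, then
\begin{equation}\label{chain}
\cI(z',\rho)\ge\theta^{l+1}\cI(z,\rho).
\end{equation}

\medskip\noindent$\bullet$ \emph{Step 4: the gain from one scale of holes.}
We prove that
\begin{equation}\label{gain}
\lambda_k\le(1-cp_k^a)(\lambda_{k+1}+Cr_k)\qquad(0\le k<n).
\end{equation}
Write $r=r_k$, $p=p_k$, and $h=pr$, so that $r_{k+1}\le h\le r/2$. By \eqref{outer},
\[
u\le\lambda:=\lambda_{k+1}+4\sqrt\Lambda\,C_1r\qquad\text{on }
W:=\{\varrho\ge h/2,\ |s|\le4\sqrt\Lambda\,r\}\subset\cO.
\]
We use $\cI$ with this $\lambda$. Let $\varrho(x_*)=r/2$. We must show that
$\lambda-u(x_*)\ge cp^a\lambda$, and by \eqref{u} we may assume that $s(x_*)\ge0$.
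Porosity gives $y\in\Sigma$ with $|y-x_*|\le2r$ and $\dist(y,\Gamma)\ge h$. Put
$z_\sigma=y+\sigma\nu(y)$.

On the segment $[z_{-h},z_h]$ we have $\varrho\ge h$, so its closed $h/4$-neighborhood
lies in $W$. Since $\cI(z_{-h},h/12)=\lambda$, \eqref{chain} gives
\begin{equation}\label{hole}
\cI_0:=\cI(z_h,h/12)\ge c\lambda.
\end{equation}
We next find a point $z'$ such that
\begin{equation}\label{expand}
|z'-y|\le2\sqrt\Lambda\,r,\qquad s(z')\ge h+cr,\qquad\cI(z',cr)\ge cp^a\lambda.
\end{equation}

\emph{General case.} Let $h\le\sigma\le r$ and $\sigma\le\sigma'\le25\sigma/24$. Then
$\bar B_{\sigma/4}(z_\sigma)\subset W$ and
$\bar B_{\sigma'/12}(z_{\sigma'})\subset\bar B_{\sigma/6}(z_\sigma)$. By \eqref{double},
$\cI(z_{\sigma'},\sigma'/12)\ge\theta\,\cI(z_\sigma,\sigma/12)$. Iterating from $h$ to $r$
gives \eqref{expand} with $z'=z_r$ and $a=\max\{1,\ln(1/\theta)/\ln(25/24)\}$.

\emph{Proportional case.} Choose a matrix $T$ with $TM^1(y)T\tr=I$ which maps
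$\{v:v\cdot\nu(y)>0\}$ onto $\{X_d>0\}$. Then $|T|,|T^{-1}|\le\sqrt\Lambda$, and
$TM^\ell(y)T\tr=c_\ell I$ with $\Lambda^{-2}\le c_\ell\le\Lambda^2$. Use the coordinates
$X=T(x-z_h)$. For $X\in\bar P_r$, Taylor's formula and $|X|^2\le rX_d$ give
\begin{equation}\label{above}
s(x)\ge h+\Lambda^{-1/2}X_d-C|X|^2\ge h+cX_d,
\end{equation}
and $|x-y|\le2\sqrt\Lambda\,r$. In particular $x\in W$. Let
\[
h'=h/(12\sqrt\Lambda),\qquad K=\{x:\ X\in\bar P_r,\ |X|\ge h'\}.
\]
For $x\in K$, the broken line from $y$ through $z_h$ to $x$ lies in $W$ and has length at
most $C|X|$. Hence $|TM^\ell(x)T\tr-c_\ell I|\le C|X|$. By \eqref{H-lip} and
Lemma~\ref{lem-drop},
\[
\cH_{TM^\ell(x)T\tr}[\phi_r](X)\ge(c/r-C)|X|^{-2}\ge(c/r-C)|\nabla\phi_r(X)|
\]
in the interior of $K$. Since $r\le t_*$ is small, $\phi(x)=\cI_0h'\phi_r(X)$ is admissible
there. We have $\phi\le\cI_0\le\lambda$ in $K$. At a point of $\partial K$, either
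$\phi=0$, or $|X|=h'$. In the latter case $|x-z_h|\le h/12$, so $\lambda-u\ge\cI_0$.
Thus \eqref{CP} gives $\lambda-u\ge\phi$ in $K$. Where $|X|\le h'$ we have
$\lambda-u\ge\cI_0$ directly. It follows that
\[
\lambda-u\ge\cI_0h'/r\ge cp\lambda\qquad\text{wherever }\phi_r(X)\ge1/r.
\]
By Lemma~\ref{lem-drop} and \eqref{above}, \eqref{expand} holds with $a=1$ and
$z'=z_h+T^{-1}(re_d/84)$.

In both cases it remains to go from $z'$ to $x_*$. Move these two points along their
normals to the level $s=2\sqrt\Lambda\,r$, and join the resulting points by a segment. On
this segment $|s-2\sqrt\Lambda\,r|\le Cr^2$. On the normal above $x_*$ we have
$\varrho\ge r/2\ge h/2+r/4$, and on the normal above $z'$ we have $\varrho\ge h+cr$. The
whole path therefore has length at most $Cr$, and a $cr$-neighborhood of it lies in $W$.
Now \eqref{expand} and \eqref{chain} give $\lambda-u(x_*)\ge cp^a\lambda$, which proves
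\eqref{gain}.

\medskip\noindent$\bullet$ \emph{Step 5: conclusion.}
Since $\lambda_n\le1$ and $\sum r_k\le2r_0$, iterating \eqref{gain} gives
$\lambda_0\le\exp(-c_*\sum_{k<n}p_k^a)+Cr_0$. By \eqref{outer} and \eqref{param},
\[
\max_Su\le\exp\Big(-c_*\sum_{k<n}p_k^a\Big)+C_*t<1-\alpha.
\]
This contradicts \eqref{u}.\qed

\subsection{Proof of Theorem~\ref{thm-ell}}\label{sect-red}

We extend the solution across the accessible boundary, as in \cite{AR09}. Extend $M^\ell$
to $N\setminus Q_\gamma$ evenly in $s$. This multiplies $\Lambda$ by a factor depending only
on $\Sigma$ and $b$. Fix $\chi\in C_c^\infty(N\setminus Q_\gamma)$ with $0\le\chi\le1$ and
$\chi=1$ on $\{|s|\le b/2\}\setminus Q_{2\gamma}$. The quantity
\[
\eta=\sum_\ell\big(\|\chi V_\ell\|_{H^{1/2}(\Sigma)}
+\|\chi M^\ell\nabla V_\ell\cdot\nu\|_{H^{-1/2}(\Sigma)}\big)
\]
is at most $C\|V\|_{\mathbf H(\Sigma_\gamma)}$. By the trace theorems it is also at most
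$C(\|V\|_{H^1(D_\gamma)}+\|g\|_{L^2})$.

Take $Z\in[H^1(N^-)]^m$ with trace $\chi V$ on $\Sigma$ and $\|Z\|_{H^1}\le C\eta$. Let
$\widehat V$ equal $V$ on the positive side and $Z$ on the negative side. Then
$\widehat V\in[H^1(N\setminus Q_{2\gamma})]^m$, and in this set
\[
\dive(M^\ell\nabla\widehat V_\ell)=\mathbf 1_{N^+}\dive(M^\ell\nabla V_\ell)
+\dive(\mathbf 1_{N^-\setminus Q_\gamma}M^\ell\nabla Z_\ell)
+(\chi M^\ell\nabla V_\ell\cdot\nu)\,d\Sigma.
\]
The last two terms have norm at most $C\eta$ in $H^{-1}(\R^d)$. Their sum can thus be
written as $F'_\ell+\dive G'_\ell$ with $\|(F'_\ell,G'_\ell)\|_{L^2}\le C\eta$. So
$\widehat V$ satisfies \eqref{sys} with
$\mathbf 1_{N^+}|g|+\sum_\ell(|F'_\ell|+|G'_\ell|)$ in place of $g$.
Proposition~\ref{pro-main}, with $2\gamma$ in place of $\gamma$, gives the result.\qed

\section{The inequality for the Maxwell equations}\label{sect-Max}

\subsection{Known facts}
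In (M1) and (M2), $\eps$ and $\mu$ are real, symmetric, and uniformly elliptic. A solution
is \emph{radiating} if it satisfies the Silver--M\"uller condition.
\begin{enumerate}
\item[(M1)] Let $\eps,\mu$ be piecewise Lipschitz in $\R^3$ and equal to $I$ outside a
ball. For $f\in L^2$ supported in $B_R$, the equation $L_{\eps,\mu}U=f$ has a unique
radiating solution, and $\|U\|_{L^2(B_R)}\le C\|f\|_{L^2}$. Uniqueness is proved in
\cite{BCX12}, and the rest follows from the Fredholm alternative; see \cite{Leis,Ng18}.
\item[(M2)] Let $\eps,\mu$ be locally Lipschitz in a connected open set. An
$L^2_{\rm loc}$ solution of $L_{\eps,\mu}U=0$ belongs to $H^1_{\rm loc}$ \cite{Weber}. It
vanishes identically if it vanishes in a ball \cite{NW12}.
\item[(M3)] For a bounded smooth $\Omega$, the tangential trace from $H(\curl,\Omega)$ to
$H^{-1/2}(\dive,\partial\Omega)$ is bounded and has a bounded right inverse \cite{AV96}.
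\end{enumerate}
By a Neumann series, the constant in (M1) is stable under small $L^\infty(B_R)$
perturbations of the coefficients. It is therefore uniform over families that are compact
in $L^\infty(B_R)$ and equal to $I$ outside $B_R$.

\subsection{Proof of Theorem~\ref{thm-Max}}

Extend $\eps,\mu$ evenly in $s$, take $\chi$ as in Section~\ref{sect-red}, and put
\[
\cO=\{|s|<b/2\}\setminus Q_{2\gamma},\qquad
\eta=\|\chi\,\nu\times U\|_{H^{-1/2}(\dive,\Sigma)}+\|f\|_{L^2}.
\]
Up to a constant, $\eta$ is bounded by each of the two brackets in the asserted
inequality. By (M3), $U|_{\cO\cap N^+}$ has an extension
$\widehat U\in[H(\curl,\cO)]^2$ whose $H(\curl)$ norm on $\cO\cap N^-$ is at most $C\eta$.
Thus $\|L_{\eps,\mu}\widehat U\|_{L^2(\cO)}\le C\eta$. Apply (M1) with the coefficients
$\chi\eps+(1-\chi)I$ and $\chi\mu+(1-\chi)I$, which range over a compact family. We obtain
$Z$ with $L_{\eps,\mu}Z=L_{\eps,\mu}\widehat U$ in $\cO$ and $\|Z\|_{L^2(\cO)}\le C\eta$.

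Now $V=(E',H')=\widehat U-Z$ solves $L_{\eps,\mu}V=0$ in $\cO$, belongs to
$H^1_{\rm loc}$, and has $L^2$ norm at most $C\eta$ on $\cO\cap N^-$. Differentiate
$\dive(\eps E')=\dive(\mu H')=0$, and use
$\partial_kv=\nabla v_k-e_k\times(\nabla\times v)$. This gives the familiar system
\begin{align*}
\dive(\eps\nabla E'_k)&=\dive\big(i\omega\,\eps(e_k\times\mu H')-(\partial_k\eps)E'\big),\\
\dive(\mu\nabla H'_k)&=-\dive\big(i\omega\,\mu(e_k\times\eps E')+(\partial_k\mu)H'\big),
\qquad k=1,2,3.
\end{align*}
It has the form \eqref{sys} with $g=0$. Apply Proposition~\ref{pro-main} to $V$, with $b/2$
and $2\gamma$ in place of $b$ and $\gamma$. Since $U=V+Z$ on $\{r_0<s<t\}$, the theorem
follows.\qed

\section{Cloaking of porous coatings}\label{sect-cloak}

Let $\Omega_1\Subset\Omega_2\Subset\Omega_3$ be bounded smooth domains of $\R^3$ with
connected boundaries, and let $A=\Omega_3\setminus\bar\Omega_2$. The medium is
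\[
(\eps_\delta,\mu_\delta)=\begin{cases}
(\eps^-+i\delta I,\ \mu^-+i\delta I)&\text{in the shell }\Omega_2\setminus\Omega_1,\\
(\eps^+,\mu^+)&\text{elsewhere}.
\end{cases}
\]
Here $\eps^+,\mu^+,-\eps^-,-\mu^-$ are real, symmetric, bounded, and uniformly elliptic,
and $\eps^+=\mu^+=I$ outside a ball. For a diffeomorphism $\mathcal T$, a matrix function
$M$, and a vector field $v$, put
\[
\mathcal T_*M=\frac{\nabla\mathcal T\,M\,\nabla\mathcal T\tr}{\det\nabla\mathcal T}
\circ\mathcal T^{-1},\qquad
\mathcal T*v=(\nabla\mathcal T^{-\mathsf T}v)\circ\mathcal T^{-1}.
\]
The Maxwell equations are invariant under this change of variables
\cite[Lemma 7]{Ng18}. We keep from \cite[Definitions 5.1 and 5.2]{Ng19} only what will be
used. The map $\cK$ below is the composition of the two reflections considered there.

\begin{definition}
The medium is \emph{doubly complementary} if there are $C^1$ diffeomorphisms
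$\cF:\bar\Omega_2\setminus\Omega_1\to\bar A$ and $\cK:\bar\Omega_1\to\bar\Omega_3$ such
that $\cF$ is the identity on $\partial\Omega_2$, $\cK=\cF$ on $\partial\Omega_1$, and
\[
(\cF_*\eps^-,\cF_*\mu^-)=(\cK_*\eps^+,\cK_*\mu^+)=(\eps^+,\mu^+)\quad\text{in }A.
\]
The \emph{reference medium} $(\widetilde\eps,\widetilde\mu)$ equals
$(\cK_*\eps^+,\cK_*\mu^+)$ in $\Omega_3$ and $(\eps^+,\mu^+)$ outside.
\end{definition}

Necessarily $\det\nabla\cK>0$, so the reference medium is uniformly elliptic. We assume
throughout that it is piecewise Lipschitz, so that (M1) applies. For \eqref{lens} one has
$\cF(x)=R_2^2x/|x|^2$, $\cK(x)=(R_2/R_1)^2x$, and $\widetilde\eps=\widetilde\mu=I$.

Given compact sets $\Gamma_j\subset\partial\Omega_j$, $j=1,2$, and a small $\gamma>0$, let
\[
O_\gamma=\{x\in\Omega_1:\dist(x,\Gamma_1)<\gamma\}\cup
\{x\in A:\dist(x,\Gamma_2)<\gamma\}.
\]
An \emph{object} in $O_\gamma$ is a pair $(\eps_c,\mu_c)$ of bounded measurable complex
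matrix functions on $O_\gamma$ such that, for some $c>0$ and for $M=\eps_c,\mu_c$,
\[
\Re(M\xi\cdot\bar\xi)\ge c|\xi|^2,\qquad\Im(M\xi\cdot\bar\xi)\ge0\qquad(\xi\in\mathbb C^3).
\]
Let $(\eps_{c,\delta},\mu_{c,\delta})$ equal $(\eps_c,\mu_c)$ in $O_\gamma$ and
$(\eps_\delta,\mu_\delta)$ elsewhere. Let $\Omega_3\Subset B_R$, and let $J\in L^2$ be
supported in $B_R\setminus\Omega_3$. We compare radiating solutions
$U_\delta,\tU\in[H_{\rm loc}(\curl,\R^3)]^2$ of
\begin{equation}\label{eq}
L_{\eps_{c,\delta},\mu_{c,\delta}}U_\delta=(0,J),\qquad
L_{\widetilde\eps,\widetilde\mu}\tU=(0,J)\qquad\text{in }\R^3.
\end{equation}
For the objects of \cite{Ng19} and those of Section~\ref{sect-sharp}, $U_\delta$ exists and
is unique, by unique continuation and the Fredholm alternative. For rougher objects, unique
continuation is not available inside the object, and the theorem applies to every
radiating solution.

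\begin{theorem}\label{thm-cloak}
Let the medium be doubly complementary, with $(\eps^+,\mu^+)|_A$ Lipschitz. There is
$a\ge1$, depending only on the medium, for which the statements below hold. One can take
$a=1$ if $\eps^+|_A$ and $\mu^+|_A$ are proportional on $\partial A$.
\begin{enumerate}
\item[(i)] Let $\Gamma_1,\Gamma_2$ be of class $\cP_a$, and let $0<\alpha<1$. There is
$\gamma_0>0$, depending only on $\alpha,\Gamma_1,\Gamma_2$, and the medium, such that for
$\gamma\le\gamma_0$, every $\omega>0$, and every object in $O_\gamma$,
\begin{equation}\label{cloak}
\|U_\delta-\tU\|_{L^2(B_R\setminus\Omega_3)}\le C\delta^\alpha\|J\|_{L^2}
\qquad(0<\delta<1),
\end{equation}
with $C$ independent of $\delta$ and $J$.
\item[(ii)] If $\Gamma_1,\Gamma_2$ are uniformly porous, then for all small $\gamma$
estimate \eqref{cloak} holds with $\alpha=1-C'\gamma^\sigma$. Here $C',\sigma>0$ depend only
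on $\Gamma_1,\Gamma_2$, and the medium.
\end{enumerate}
\end{theorem}

The statement in the introduction follows from (i) and Example~\ref{ex-fat}.

\begin{proof}
Normalize $\|J\|_{L^2}=1$, and write $U=(E,H)=U_\delta$,
$L=L_{\widetilde\eps,\widetilde\mu}$,
\[
X=\|U\|_{L^2(\Omega_2\setminus\Omega_1)},\qquad Y=\|U-\tU\|_{L^2(B_R\setminus\Omega_3)}.
\]
By the equations and (M1), the $H(\curl)$ norms of $U-\tU$ and $\tU$ in
$B_R\setminus\bar\Omega_3$ are at most $CY$ and $C$, respectively.

\medskip\noindent$\bullet$ \emph{Step 1: the dissipated power.} Let
\[
\Pi=\omega\int_{\Omega_3}\Im\big(\eps_{c,\delta}E\cdot\bar E+\mu_{c,\delta}H\cdot\bar H\big)
\ge\omega\delta X^2.
\]
Integrate $\Re\dive(E\times\bar H)$ over a large ball. The outgoing flux of a radiating
solution is nonnegative, so $\Pi\le-\Re\int E\cdot\bar J\le C(1+Y)$. Integrating over
$\Omega_3$ instead shows that $\Pi$ is the inward flux of $\Re(E\times\bar H)$ through
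$\partial\Omega_3$. The corresponding flux for $\tU$ is zero, since the reference medium is
lossless and $J=0$ in $\Omega_3$. The flux is a bounded quadratic form on
$[H(\curl,B_R\setminus\bar\Omega_3)]^2$, so subtraction gives $\Pi\le CY(1+Y)$. Using the
first bound if $Y\ge1$ and the second if $Y\le1$, we get
\begin{equation}\label{power}
\omega\delta X^2\le\Pi\le CY.
\end{equation}
This constant is independent of the object, and porosity has not been used.

\medskip\noindent$\bullet$ \emph{Step 2: choice of the parameters.}
Let $l\ge1$ be a bi-Lipschitz constant of $\cK$, and let
$\Gamma_3=\cK(\Gamma_1)\subset\partial\Omega_3$. If $\Gamma_1$ is $p$-porous at scale $r$,
then $\Gamma_3$ is $p/l^2$-porous at scale $lr$. So uniform porosity is preserved. The class
$\cP_a$ is preserved too. Indeed, if $2^{q-1}\ge l^2$, then \eqref{por} gives
$lr_{k+q}\le(p_k/l^2)\,lr_k$, and $\sum p_k^a$ diverges along some residue class modulo $q$.

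For $j=2,3$ we use the notation of Section~\ref{sect-state} with
$\Sigma=\partial\Omega_j$, $\Gamma=\Gamma_j$, and $\nu$ pointing into $A$, adding a
superscript $j$. We take the two collars disjoint. With $\gamma'=2l\gamma$,
\[
O_\gamma\cap A\subset Q^2_{\gamma'},\qquad\cK(O_\gamma\cap\Omega_1)\subset Q^3_{\gamma'}.
\]
Let $a$ be the larger of the two exponents given by Theorem~\ref{thm-Max}, and put
$\beta=(1+\alpha)/2$. By Remark~\ref{rem-param}, for small $\gamma$ that theorem holds in
$D^j_{\gamma'}$ with exponent $\beta$, on a layer $S^j=\{r_0^j<s^j<t^j\}$ with
$r_0^j>\gamma'$. In case (ii) the same remark allows $1-\beta=C\gamma^\sigma$. In both cases
it remains to prove that $Y\le C\delta^{2\beta-1}$.

\medskip\noindent$\bullet$ \emph{Step 3: the reflected fields.}
Put $U_1=(\cF*E,\cF*H)$ in $A$ and $U_2=(\cK*E,\cK*H)$ in $\Omega_3$. Then
\begin{gather*}
\|U_1\|_{H(\curl,A)}\le CX,\qquad\|LU_1\|_{L^2(A)}\le C\delta X,\\
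LU=0\text{ in }A\setminus Q^2_{\gamma'},\qquad
LU_2=0\text{ in }\Omega_3\setminus Q^3_{\gamma'},\\
\nu\times U=\nu\times U_1\text{ on }\partial\Omega_2,\qquad
\nu\times U_2=\nu\times U_1\text{ on }\partial\Omega_3.
\end{gather*}
In particular, the tangential traces of $U$ on $\partial A$ and of $U_2$ on
$\partial\Omega_3$ are bounded by $C(1+X+Y)$.

The set $D^j_{\gamma'}$ is connected, because each of its points can be moved within it
along the normal to the level $s^j=b/2$. It borders $\partial\Omega_j$ along the nonempty
open set $\Sigma^j_{\gamma'}$. Apply Lemma~\ref{lem-stab} below to $U$ in $A$ and to $U_2$
in $\Omega_3$, the coefficients now including the object and its image under $\cK$. This
gives
\[
\|U\|_{L^2(D^2_{\gamma'})}+\|U_2\|_{L^2(D^3_{\gamma'})}\le C(1+X+Y).
\]
Theorem~\ref{thm-Max}, applied to $U-U_1$ and to $U_2-U_1$, then yields
\begin{equation}\label{layers}
\|U-U_1\|_{L^2(S^2)}+\|U_2-U_1\|_{L^2(S^3)}\le C(\delta X)^\beta(1+X+Y)^{1-\beta}.
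\end{equation}

\medskip\noindent$\bullet$ \emph{Step 4: removing the localized singularity.}
Let $\chi_j\in C^\infty(\bar A)$ equal $1$ on $\{0\le s^j\le r_0^j\}$ and vanish outside
$\{0\le s^j<t^j\}$. Define
\[
\widehat U=\begin{cases}
U_2&\text{in }\Omega_2,\\
(1-\chi_2)U+(1-\chi_3)U_2+(\chi_2+\chi_3-1)U_1&\text{in }A,\\
U&\text{in }\R^3\setminus\Omega_3.
\end{cases}
\]
This field equals $U_2$ near $\partial\Omega_2$ and $U$ near $\partial\Omega_3$. So it
belongs to $[H_{\rm loc}(\curl,\R^3)]^2$ and is radiating. Outside $A$ we have
$L\widehat U=(0,J)$. In $A$,
\[
L\widehat U=(\chi_2+\chi_3-1)LU_1-[L,\chi_2](U-U_1)-[L,\chi_3](U_2-U_1),
\]
where $[L,\chi_j]$ is multiplication by a bounded matrix vanishing outside $S^j$. By (M1)
and \eqref{layers},
\[
Y\le\|\widehat U-\tU\|_{L^2(B_R)}\le C\delta X+C(\delta X)^\beta(1+X+Y)^{1-\beta}.
\]
By Young's inequality the right-hand side is at most $C\delta^\beta(1+X)+Y/2$. With
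\eqref{power}, this gives
\[
Y\le C\delta^\beta+C\delta^{\beta-1/2}Y^{1/2}.
\]
Hence $Y\le C\delta^{2\beta-1}=C\delta^\alpha$.
\end{proof}

It remains to prove the lemma used in Step 3. It requires no regularity of the object.

\begin{lemma}\label{lem-stab}
Let $\Omega\subset\R^3$ be a bounded smooth domain. Let $\eps,\mu$ be bounded and measurable
in $\Omega$, with $\Re(\eps\xi\cdot\bar\xi),\Re(\mu\xi\cdot\bar\xi)\ge c|\xi|^2$ for some
$c>0$. Let $D\subset\Omega$ be open and connected, and contain $\Omega\cap B$ for a ball $B$
centered on $\partial\Omega$. Assume that $\eps,\mu\in\cA(\Lambda,D)$. Then there is $C$ such
that every $U\in[H(\curl,\Omega)]^2$ with $L_{\eps,\mu}U=0$ satisfies
\[
\|U\|_{L^2(D)}\le C\|\nu\times U\|_{H^{-1/2}(\dive,\partial\Omega)}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal X\subset[H(\curl,\Omega)]^2$ be the subspace on which both tangential traces
vanish. For $Z=(E,H)\in\mathcal X$, write $E=\nabla\varphi+E'$ with
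$\varphi\in H_0^1(\Omega)$ and $\dive E'=0$, and decompose $H$ likewise. The map
$Z\mapsto(E',H')$ is compact from $\mathcal X$ to $L^2$, by the compact embedding for
Maxwell's equations \cite{Leis}. Testing $\nabla\times H+i\omega\eps E$ with
$\nabla\bar\varphi$ gives
$\|\nabla\varphi\|_{L^2}\le C(\|L_{\eps,\mu}Z\|_{L^2}+\|E'\|_{L^2})$, and similarly for $H$.
Hence
\[
\|Z\|_{H(\curl)}\le C\big(\|L_{\eps,\mu}Z\|_{L^2}+\|(E',H')\|_{L^2}\big),
\]
so $L_{\eps,\mu}:\mathcal X\to L^2$ has closed range. Subtracting from $U$ a lifting of its
traces, we find $Z\in\mathcal X$ with $L_{\eps,\mu}Z=0$ and
\[
\|U-Z\|_{L^2(\Omega)}\le C\|\nu\times U\|_{H^{-1/2}(\dive,\partial\Omega)}.
\]
Near the center of $B$, extend $Z$ by zero and the coefficients as Lipschitz functions.
Then (M2) shows that $Z=0$ in $D$.
\end{proof}

\section{On the optimality of the cloaking theorem}\label{sect-sharp}

In this section the medium is \eqref{lens}, and the objects lie outside $B_{R_2}$. We keep
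the notation $X,Y,\Pi$ from the proof of Theorem~\ref{thm-cloak}.

\subsection{The porosity condition}

For this medium $a=1$. The next result shows that the conclusion of
Theorem~\ref{thm-cloak}(i) holds for all $(p_k)$-porous sets \emph{if and only if}
$\sum p_k=\infty$. It concerns rates close to $1$, and does not exclude cloaking at a slower
rate.

\begin{proposition}\label{pro-sharp}
Let $\sum p_k<\infty$, $\omega>0$, and $R=3R_3$. There are a $(p_k)$-porous set
$\Gamma_2\subset\partial B_{R_2}$, a source $J$, and $\alpha\in(0,1)$ such that, for every
small $\gamma>0$, estimate \eqref{cloak} fails for some object in $O_\gamma\cap A$.
\end{proposition}

\begin{proof}
Choose $k_0$ with $\sum_{k\ge k_0}p_k\le1/20$. Let $r_0=R_2/10$, $r_{k+1}=p_kr_k/5$,
$l=r_{k_0}$, and
\[
\mathcal C=\{\xi\in[-l,l]:\ \dist(\xi,r_k\mathbb Z)\ge2p_kr_k\text{ for all }k\ge k_0\}.
\]
The length removed from $[-l,l]$ is at most $\sum_{k\ge k_0}(5l/r_k)\,4p_kr_k\le l$, so
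$|\mathcal C|\ge l$. Let $\Gamma_2$ be the union of the circles of latitude whose signed
geodesic distance from the equator $\{x_3=0\}$ lies in $\mathcal C$. Then \eqref{por} holds.
For $k<k_0$, move a distance $r_k$ along a meridian away from the equator, and use
$l\le r_k/10$. For $k\ge k_0$, move to the nearest latitude in $r_k\mathbb Z$.

Let $\widetilde E$ be smooth, compactly supported in $B_R$, and equal to
$e^{i\omega x_1}e_3$ in $B_{2R_3}$. Put $\widetilde H=(i\omega)^{-1}\nabla\times\widetilde E$
and $J=\nabla\times\widetilde H+i\omega\widetilde E$. The object is
$\eps_c=\mu_c=(1+i\chi)I$ in $O_\gamma\cap A$. Here $\chi\ge0$ is smooth, equals $1$ within
distance $\gamma/2$ of $\Gamma_2$, and is supported within distance less than $\gamma$ of
it.

Suppose that $Y=O(\delta^\alpha)$. The coefficients are smooth scalars in
$\Omega=B_{2R_3}\setminus\bar B_{R_2}$, so
$|\Delta U_\delta|\le\Lambda_1(|\nabla U_\delta|+|U_\delta|)$ there, with $\Lambda_1$
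independent of $\delta$. Such fields satisfy the classical three-ball inequality
\begin{equation}\label{3ball}
\|V\|_{L^2(B_{2\rho}(z))}\le C(\rho,\Lambda_1)\,\|V\|_{L^2(B_\rho(z))}^{\theta_0}
\|V\|_{L^2(B_{4\rho}(z))}^{1-\theta_0}\qquad(\rho\le1/4)
\end{equation}
with an absolute exponent $\theta_0>0$. (It also follows from Steps 1--3 of the proof of
Proposition~\ref{pro-main}, with the radial barrier.) In particular unique continuation
holds throughout $A$, so the proof of Lemma~\ref{lem-stab} gives
$\|U_\delta\|_{L^2(\Omega)}\le C(1+X+Y)$. By \eqref{power}, the field
$V=\delta^{(1-\alpha)/2}U_\delta$ therefore satisfies
\[
\|V\|_{L^2(\Omega)}=O(1),\qquad\|V\|_{L^2(O_{\gamma/2}\cap A)}=O(\delta^{1/2}).
\]

Call a quantity \emph{small} if it is $O(\delta^\theta)$ for some $\theta>0$ independent of
$\gamma$ and $\alpha$. The implied constant may depend on both. Apply \eqref{3ball} with
$\rho=\gamma/20$ along the rays through $\Gamma_2$, from height $\gamma/4$ to height
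$2\gamma$. The number of steps is absolute. By interior estimates, $V$ and $\nabla V$ are
uniformly small on $(1+2\gamma/R_2)\Gamma_2$.

Take the real part of the third electric component of $V$, and let $v$ be its average over
the rotations about the $x_3$-axis. Then $\Delta v+\omega^2v=0$ for
$R_2+\gamma<|x|<2R_3$. Put $l_0=\min\{1/\omega,R_3\}$. The radial solution
$v_0=|x|^{-1}\cos(\omega(|x|-R_2))$ is positive for $R_2\le|x|\le R_2+l_0$. As a function of
$\zeta=x_1+ix_3$ in the plane $x_2=0$, the quotient $w=v/v_0$ satisfies
$\dive(x_1v_0^2\nabla w)=0$ in the sector
\[
S_\gamma=\{R_2+2\gamma<|\zeta|<R_2+l_0,\ |\arg\zeta|<\pi/4\}.
\]
Since $w$ is real, $f=\partial_\zeta w$ satisfies $|\partial_{\bar\zeta}f|\le C|f|$. Let $h$
be the Cauchy transform over $S_\gamma$ of $\partial_{\bar\zeta}f/f$, taken to be $0$ where
$f=0$. Then $h$ is continuous and uniformly bounded, and $e^{-h}f$ is holomorphic.

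This holomorphic function is $O(1)$ on $\bar S_\gamma$. It is small on a closed subset of the
inner arc which has length at least $l$ and stays away from the corners. The harmonic
measure of that subset, seen from a fixed disc in $S_\gamma$, is bounded below independently
of small $\gamma$. By the two-constants theorem and rotational symmetry, $\nabla w$ is small
in a fixed ball. Hence so is
\[
v'=(x_1\partial_3-x_3\partial_1)v=v_0\,(x_1\partial_3-x_3\partial_1)w.
\]
Since $v'$ solves the Helmholtz equation, \eqref{3ball} gives $v'=O(\delta^\theta)$ in a fixed
ball $B'\Subset B_{2R_3}\setminus\bar B_{R_3}$, with $\theta$ independent of $\gamma$ and
$\alpha$.

Choose $\alpha\in(0,1)$ with $\alpha>1-2\theta$. Then $\delta^{(\alpha-1)/2}v'\to0$ in $B'$.
But $Y\to0$, so this function converges to
$(x_1\partial_3-x_3\partial_1)J_0\big(\omega(x_1^2+x_2^2)^{1/2}\big)$, where $J_0$ is the
Bessel function. This limit does not vanish identically in any ball, a contradiction.
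\end{proof}

\subsection{The dependence of the constant on the object}

\begin{proposition}\label{pro-const}
Fix $\omega>0$, $\delta\in(0,1)$, $R>R_3$, and a ball $B_\rho(x_0)\Subset A$. There is a
source $J$ for which $\|U_\delta-\tU\|_{L^2(B_R\setminus B_{R_3})}$ is unbounded as the
object ranges over the real, symmetric, uniformly elliptic, piecewise smooth pairs that
differ from $(I,I)$ only in $B_\rho(x_0)$.
\end{proposition}

Every $O_\gamma$ contains such a ball. So the constant in \eqref{cloak} must depend on the
object, even when $\Gamma_2$ is a circle. The proof tunes a layered ball so that many
multipoles resonate at once, an idea known in optics as superscattering \cite{RF10}.

\begin{proof}
Use polar coordinates about $x_0$, with $r=|x-x_0|$. Let $j_n,y_n$ be the spherical Bessel
and Neumann functions. Suppose that
$\eps=\mu=\mathsf a(r)\,e_r\otimes e_r+\mathsf b(r)(I-e_r\otimes e_r)$, and let
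$\mathcal Y_n$ be a spherical harmonic of degree $n\ge1$. The field
$E=r^{-1}u(r)\,e_r\times\nabla_{\mathbb S^2}\mathcal Y_n$,
$H=(i\omega\mu)^{-1}\nabla\times E$ solves the homogeneous equations exactly when
\[
(u'/\mathsf b)'+\Big(\omega^2\mathsf b-\frac{n(n+1)}{\mathsf ar^2}\Big)u=0.
\]
Then $(H,-E)$ is also a solution. In vacuum, we call these two fields \emph{$y$-multipoles}
when $u=ry_n(\omega r)$.

Fix an integer $q\ge1$. For $0<\xi<\omega^2/(q(q+1))$ and $n\le q$, put
$k_n=(\omega^2-\xi n(n+1))^{1/2}$. These analytic functions of $\xi$ have distinct branch
points, so they are linearly independent. We can thus choose $\xi$, outside a countable set,
so that $k_1,\dots,k_q$ are rationally independent. For $T>0$, take $\mathsf b=T$ and
$\mathsf a=1/(T\xi r^2)$ in $\rho/2<r<\rho$, and vacuum elsewhere.

In the layer, $u''+T^2k_n^2u=0$. So, across it, the real vector $(k_nu,u'/\mathsf b)$ is
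rotated by the angle $Tk_n\rho/2$. By Kronecker's theorem, $T$ can be chosen to bring these
$q$ angles arbitrarily close to any prescribed values. We choose $T$ so that, for every
$n\le q$, the solution equal to $rj_n(\omega r)$ for $r<\rho/2$ is, for $r>\rho$, a nonzero
multiple of
\begin{equation}\label{tuned}
r\big(y_n(\omega r)+c_{n,q}\,j_n(\omega r)\big),\qquad|c_{n,q}|\le1/q.
\end{equation}
This defines the $q$-th object.

Let $J=e_3\mathbf 1_{B_\sigma(z_0)}$, with $B_\sigma(z_0)\Subset B_R\setminus\bar B_{R_3}$ and
$\omega\sigma<1$. Suppose that $Y$ stays bounded as $q\to\infty$. Then so does $X$, by
\eqref{power}. Let $\Omega=B_R\setminus\bar B_{R_2}$, with outward normal $\nu$. Along a
subsequence, the traces $(\nu\times E_\delta,\nu\times H_\delta)$ converge weakly in
$H^{-1/2}(\partial\Omega)$ to a pair $(\mathbf e,\mathbf h)$.

If $(E',H')$ solves the homogeneous equations in $\Omega$ with the $q$-th object, symmetry of
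the coefficients gives $\dive(E_\delta\times H'-E'\times H_\delta)=J\cdot E'$. Integrate this
for the solutions \eqref{tuned}, and let $q\to\infty$. We obtain
\begin{equation}\label{recip}
\int_{\partial\Omega}(\mathbf e\cdot H'+\mathbf h\cdot E')=\int J\cdot E'
\end{equation}
for every $y$-multipole $(E',H')$.

Let $\mathcal G(x)=\cos(\omega|x|)/(4\pi|x|)$, and consider the dipole
$E'=\nabla\times\nabla\times(e_3\mathcal G(\cdot-z))$, $H'=(i\omega)^{-1}\nabla\times E'$. For
$z$ near $x_0$, the real part of the vector addition theorem \cite[Chapter 6]{CK} expands it
in $y$-multipoles. The series converges with all derivatives, locally uniformly in
$\{r\ge\rho\}$. So \eqref{recip} holds for this dipole. The left-hand side is real analytic in
$z\in\Omega$. By the mean value property for the Helmholtz equation, the right-hand side equals
$c\,(\partial_3^2+\omega^2)\mathcal G(z_0-z)$ with $c>0$. These two analytic functions agree
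near $x_0$, and hence in $\Omega\setminus\{z_0\}$. This is impossible, since the second is
unbounded near $z_0$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem-Carl}}\label{app}

We may assume that all functions are real. After a linear change of variables and a rescaling
of $\phi$, we may also assume that $A_0=I$ and that $\mathbf n=\nabla\phi(x_0)$ is a unit
vector. Put $S=\nabla^2\phi(x_0)$ and $\mathfrak h=\cH_I[\phi](x_0)$. Then
$\mathfrak h>C_0/\sqrt\Lambda$.

\medskip\noindent$\bullet$ \emph{Step 1: smooth functions.}
Let $f$ be smooth and compactly supported in the neighborhood of $x_0$ where $A$ is defined.
Put $v=e^{\tau\phi}f$, $\mathbf b=A\nabla\phi$, $q=\mathbf b\cdot\nabla\phi$, and
$\kappa=\operatorname{tr}S+2S\mathbf n\cdot\mathbf n-\mathfrak h$. Then
\[
e^{\tau\phi}\dive(A\nabla f)=P_1v+P_2v+O(\tau)v,
\]
where $P_1v=\dive(A\nabla v)+\tau^2qv$ and $P_2v=-\tau(2\mathbf b\cdot\nabla v+\kappa v)$.
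Integration by parts gives, with summation over repeated indices,
\begin{multline*}
\frac1\tau\int P_1v\,P_2v=\int2A_{ij}\,\partial_i\mathbf b_k\,\partial_jv\,\partial_kv
-\dive(A_{ij}\mathbf b)\,\partial_iv\,\partial_jv\\
+\kappa A\nabla v\cdot\nabla v+\tau^2\big(\dive(q\mathbf b)-\kappa q\big)v^2.
\end{multline*}
Let $\mathcal E=|\nabla v|^2+\tau^2v^2$. The terms containing a derivative of $A$ are bounded
by $C_2\mathcal E$, with $C_2=C_2(d,\Lambda)$. In the other terms, replace
$A,\nabla\phi,\nabla^2\phi$ by $I,\mathbf n,S$. The error is $o(1)\mathcal E$ as $\rho\to0$,
uniformly in $A$. What remains of the integrand is
\[
2S\nabla v\cdot\nabla v+(2S\mathbf n\cdot\mathbf n-\mathfrak h)|\nabla v|^2
+\mathfrak h\tau^2v^2.
\]
By the definition of $\mathfrak h$, this is at least $\mathfrak h\mathcal E$ when
$\nabla v\perp\mathbf n$. In general it is therefore at least
$\frac12\mathfrak h\mathcal E-C_S(\mathbf n\cdot\nabla v)^2$, with $C_S$ depending on $S$.
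Choose $C_0=2\sqrt\Lambda\,(C_2+2)$. For small $\rho$ we get
\[
\int P_1v\,P_2v\ge\tau\int\mathcal E-C_S\tau\int(\mathbf b\cdot\nabla v)^2.
\]
Also $\|P_2v\|_{L^2}^2\ge2\tau^2\|\mathbf b\cdot\nabla v\|_{L^2}^2-\kappa^2\tau^2\|v\|_{L^2}^2$.
Thus $\|P_1v+P_2v\|_{L^2}^2\ge\tau\int\mathcal E$ for large $\tau$. Absorbing the term
$O(\tau)v$, we obtain
\begin{equation}\label{A1}
\tau^{3/2}\|f\|_\tau\le C\|\dive(A\nabla f)\|_\tau.
\end{equation}

\medskip\noindent$\bullet$ \emph{Step 2: the general case.}
Testing the equation with $e^{2\tau\phi}f$ gives
\[
\|\nabla f\|_\tau\le C\big(\tau\|f\|_\tau+\tau^{-1}\|F\|_\tau+\|G\|_\tau\big).
\]
Let a superscript $\sigma$ denote convolution with a standard mollifier $\eta_\sigma$, where
$\sigma=1/(K\tau)$ and $K\ge1$. The weight varies by a bounded factor on balls of radius
$1/\tau$. Hence $\|f-f^\sigma\|_\tau\le C\sigma\|\nabla f\|_\tau$, with $C$ independent of $K$.
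Fixing $K$ large, we deduce that
\begin{equation}\label{A2}
\tau\|f\|_\tau+\|\nabla f\|_\tau\le
C\big(\tau\|f^\sigma\|_\tau+\tau^{-1}\|F\|_\tau+\|G\|_\tau\big).
\end{equation}
On the other hand,
\[
\dive(A\nabla f^\sigma)=F^\sigma+\dive G^\sigma
+\dive_x\int\eta_\sigma(x-y)\big(A(x)-A(y)\big)\nabla f(y)\,dy.
\]
Since $A$ is Lipschitz, the last term is bounded by $C$ times the average of $|\nabla f|$ over
$B_\sigma(x)$. So \eqref{A1} gives
\[
\tau^{3/2}\|f^\sigma\|_\tau\le C\big(\|F\|_\tau+\tau\|G\|_\tau+\|\nabla f\|_\tau\big).
\]
Multiply \eqref{A2} by $\tau^{1/2}$, insert this bound, and absorb $\|\nabla f\|_\tau$ for
large $\tau$.\qed

\end{document}
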